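# A short proof of the chain graph achievable region for multi-terminal networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the coding theorem of Rini and Goldsmith, which assigns a rate region to combinations of superposition coding, binning, joint binning and coded time-sharing on a single-hop memoryless network. Encoders and decoders follow the same rule: each samples a tuple of codewords with probability proportional to a likelihood ratio, as in the one-shot method of Yassaee, Aref and Gohari. One identity gives the mean of this ratio for every competing tuple, and one use of Jensen's inequality then produces all the rate bounds. The proof needs no typical sets, covering or packing lemmas, or Markov equivalence of graphs, and it drops the two restrictions originally placed on the binning graph. The original scheme selects all binning indices in one joint search, and under that convention we prove the theorem for every graph. When transmitters know only their own messages, we show that the theorem is true exactly for the graphs in which adjacent binned nodes have the same transmitters. For the remaining graphs we prove a corrected region.

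**Index Terms.** Achievable rate region, chain graph, superposition coding, joint binning, likelihood encoder, non-unique decoding.

## I. Introduction

Many inner bounds in network information theory extend Shannon's random codes [2] by superposition [3], binning [4], [5], rate-splitting and coded time-sharing [6]. Rini and Goldsmith [1] describe a combination of these techniques by a graph, the chain graph representation of an achievable scheme (CGRAS). Their main theorem [1, Sec. VIII-C] reads a rate region off this graph. Its proof uses a theory of Markov-equivalent orientations, a variance estimate for encoding errors and a separate packing argument for decoding errors.

The contribution of this paper is a proof in which all the probability is contained in one lemma and one chain of inequalities (Appendix A). The chain rule for entropy then gives the formulas of [1]. The same argument covers the other three coding theorems of [1, Sec. VIII], including non-unique decoding.

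The statement in [1] needs two repairs. Some of its index sets are misprinted, as explained in Sec. VI-B. More seriously, its encoder searches over all binning indices at once, which separate transmitters cannot always do, and the theorem can then fail. We determine the graphs for which this happens and prove the theorem for all the others.

### A. Prior work

The classical analysis of joint binning rests on the mutual covering lemma [7]. Romero and Varanasi [8] extend that lemma to partially ordered codebooks at a single transmitter, and their covering conditions are the one-transmitter case of (5) below. Decoding requires a second argument, which is complicated by the dependence between the selected and the unselected codewords [9]. Lee and Chung [10] treat both problems by typicality in a more general, multi-hop model.

Another approach hashes correlated sources instead of drawing codebooks. The output statistics of random binning [11] require a Slepian–Wolf bound, a uniformity bound and a comparison of two protocols. Muramatsu [12] treats general single-hop networks using hash ensembles and constrained random number generators. Our grouping of messages by transmitter set and the factorization (2) appear in his work. The substitution $r_v=H(U_v|U_{\pi(v)})-R_v-R'_v$ puts our Theorem 1 in the form of his single-letter bounds, so we claim novelty for its proof and not for its region. Liu and Li [13] give a one-shot network theorem based on Poisson matching, with one auxiliary variable per node and a prescribed decoding order.

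The closest method is that of Yassaee, Aref and Gohari [14]. Sampling by likelihood ratios and applying Jensen's inequality to the normalizing sums are their ideas, which they apply to the two-receiver broadcast channel among other problems. We add two observations. First, the mean score of a competing tuple has a closed form for any superposition order, and this form is the same at encoders and decoders. Second, the scores of separate transmitters multiply to a single change of measure. No covering bound, packing bound or approximation between protocols then has to be proved.

### B. Paper organization

Section II summarizes the approach. Sections III and IV give the network model and the graph, and Section V constructs the code. Section VI states the results, and Section VII concludes. Complete proofs are in the appendices.

## II. Summary of Approach

- **Step 1: Score the codewords.** The score of a tuple is its probability under the desired distribution divided by its probability under the codebook distribution.
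- **Step 2: Sample by score.** Multiplying the encoders' scores turns the codebook distribution into the desired one. The probability of success becomes the mean of a product of reciprocals of normalizing sums.
- **Step 3: Average the sums.** Jensen's inequality replaces each sum by its mean. On average, a competitor has the score of the part it shares with the transmitted tuple.
- **Step 4: Take the limit.** The law of large numbers gives one rate bound for each possible shared part.

## III. Network Model

The channel $P_{\mathbf Y|\mathbf X}$ is memoryless and has finite alphabets. Transmitter $k$ has input $X_k$ and receiver $z$ has output $Y_z$. Messages are indexed by a finite set $V$. They are independent, and $W_v$ is uniform on $M_v=\lceil 2^{NR_v}\rceil$ values, where $N$ is the block-length. Message $v$ is known to a non-empty set $\mathbf i_v$ of transmitters and is addressed to a non-empty set $\mathbf j_v$ of receivers. Let $V^z=\{v:z\in\mathbf j_v\}$.

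Rate-splitting only regroups the digits of the messages, so we work with the network obtained after splitting. Receiver $z$ must recover the messages in a given set $D^z\subseteq V^z$. Unique decoding is the case $D^z=V^z$. For non-unique decoding, $D^z$ consists of the messages that carry part of an original message for $z$.

A rate vector is *achievable* if it lies in the closure of the set of rate vectors that admit codes with vanishing error probability.

## IV. The Chain Graph Representation of a Scheme

### A. Superposition and binning edges

A CGRAS has node set $V$ and two kinds of edges. No pair of nodes is joined by both kinds.

**Condition 1 (Superposition coding).** Let $\pi(v)$ be the set of nodes over which $v$ is superimposed; there is an edge from each of them to $v$. This relation is transitive and acyclic. If $s\in\pi(v)$, then $\mathbf i_s\supseteq\mathbf i_v$ and $\mathbf j_s\supseteq\mathbf j_v$.

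A set $F$ is *closed* if $\pi(v)\subseteq F$ for all $v\in F$. Each $V^z$ is closed.

**Condition 2 (Binning).** A binning edge from $s$ to $v$ means that $v$ is binned against $s$, and requires $\mathbf i_s\supseteq\mathbf i_v$. Joint binning is an edge in both directions.

Let $V^B$ be the set of *binned* nodes, those binned against some other node. As in [1], we fix an orientation of the binning edges that makes the whole graph acyclic. An edge between two binned nodes with the same transmitters may be given either direction, and all other edges keep their own. Let $\beta(v)$ be the set of binning parents of $v$ in this orientation.

### B. The encoding distribution

An *encoding distribution* is a pmf on finite alphabets of the form

$$P(q,u_V)=P(q)\prod_{v\in V}P(u_v|u_{\pi(v)},u_{\beta(v)},q),\tag{1}$$

together with functions $X_k=x_k(Q,\{U_v:k\in\mathbf i_v\})$. We also write $P$ for the resulting joint law with the channel outputs. **From now on, all distributions and information quantities built from $P$ are conditioned on the time-sharing variable $Q$, which we omit.**

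For each transmitter set $\mathbf i$ that occurs, put

$$C_{\mathbf i}=\{v:\mathbf i_v=\mathbf i\},\qquad K_{\mathbf i}=\{v:\mathbf i_v\supsetneq\mathbf i\}.$$

We call $C_{\mathbf i}$ a *class*, and write $C,K$ when $\mathbf i$ is understood. No edge enters $K$ or $K\cup C$ from outside. Both sets are therefore closed, and the marginal on each is the product of its own factors in (1). Hence

$$P(u_C|u_K)=\prod_{v\in C}P(u_v|u_{\pi(v)},u_{\beta(v)}),\qquad P(u_V)=\prod_{\mathbf i}P(u_{C_{\mathbf i}}|u_{K_{\mathbf i}}).\tag{2}$$

## V. Codebook Construction, Encoding and Decoding

In this section and in the error analysis, $u_v$ and $y_z$ are sequences of length $N$ and $P$ is the $N$-fold product law. Conditional pmfs given null events are fixed arbitrarily.

### A. Codebook generation

Draw $Q^N$ and reveal it to all terminals. Node $v$ has an index $l_v=(w_v,b_v)$, where $w_v$ is the message and the binning index $b_v$ takes $J_v=\lceil 2^{NR'_v}\rceil$ values. Write $M_A$ and $J_A$ for the products of $M_v$ and $J_v$ over $v\in A$.

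The codebook is that of [1]. Work upward in the superposition order. For every value of the indices on $\pi(v)\cup\{v\}$, independently draw a codeword for $v$ from $P(\cdot|u_{\pi(v)})$, where $u_{\pi(v)}$ are the codewords that those indices select below $v$. For a closed set $A$, the tuple $U_A^N(l)$ selected by $l$ has law

$$\mu(u_A)=\prod_{v\in A}P(u_v|u_{\pi(v)}).\tag{3}$$

Define the *scores*

$$\lambda(u_A)=\frac{P(u_A)}{\mu(u_A)},\qquad \lambda(u_A|y_z)=\frac{P(u_A|y_z)}{\mu(u_A)}.\tag{4}$$

If $\mu(u_A)=0$ then $P(u_A)=0$, and we set both scores to zero. The empty tuple has score one.

### B. Encoding

Process the classes in order of decreasing $|\mathbf i|$. Given the indices on $K$ and the messages on $C$, draw $b_C$ with probability proportional to $\lambda(U^N_{K\cup C}(l))$.

Each draw uses its own independent public random seed. A transmitter in $\mathbf i$ knows all the messages of $K\cup C$, so it can reproduce this draw and those on which it depends. Transmitter $k$ then applies $x_k$ symbol by symbol to its selected codewords.

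### C. Decoding

Receiver $z$ draws an index tuple $l$ on $V^z$ with probability proportional to $\lambda(U^N_{V^z}(l)|y_z)$, and outputs its messages on $D^z$. An encoder or decoder whose scores all vanish makes an arbitrary choice.

## VI. The Achievable Rate Region of a CGRAS

### A. The region in terms of entropies

For $E\subseteq V$, let $\eta(E)=\sum_{v\in E}H(U_v|U_{\pi(v)})$.

**Theorem 1 (Achievable region of any CGRAS).** *Fix a CGRAS, an encoding distribution and rates $R_v,R'_v\ge0$. Suppose that*

$$\sum_{v\in G}R'_v\ \ge\ \eta(G)-H(U_G|U_K)\tag{5}$$

*for every class $C$ and every non-empty $G\subseteq C$ with $K\cup G$ closed. Suppose also that, with $E=V^z\setminus F$,*

$$\sum_{v\in E}(R_v+R'_v)\ \le\ \eta(E)-H(U_E|U_F,Y_z)\tag{6}$$

*for every $z$ and every closed $F\subseteq V^z$ with $D^z\not\subseteq F$. Then $R_V$ is achievable.*

*Proof.* See Appendix A. There $K\cup G$ is the part that an encoder's candidate shares with the transmitted tuple, and $F$ is the part that a decoder's candidate shares with it. ∎

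#### An example with superposition coding and joint binning

Take one transmitter and two receivers. Node $0$ is addressed to both receivers. Nodes $1$ and $2$ are private, superimposed over $0$ and jointly binned. With $R'_0=0$, the only non-trivial case of (5) is $R'_1+R'_2\ge I(U_1;U_2|U_0)$. For $z=1,2$, (6) reads

$$R_z+R'_z\le I(U_z;Y_z|U_0),\qquad R_0+R_z+R'_z\le I(U_0,U_z;Y_z).$$

These are the usual conditions for Marton coding with a common message.

### B. The region of Rini and Goldsmith

For $v\notin F$, let $A_v(F)$ consist of $\beta(v)$ and the nodes of $F$ joined to $v$ by a binning edge. In the region of [1], $R'_v=0$ for $v\notin V^B$, and there are two families of bounds. The encoding bounds are

$$\sum_{v\in F}R'_v\ \ge\ \sum_{v\in V^B}I(U_v;U_{\beta(v)}|U_{\pi(v)})-\sum_{v\in V^B\setminus F}I(U_v;U_{A_v(F)}|U_{\pi(v)})\tag{7}$$

for all $F\subseteq V^B$ such that $\pi(v)\cap V^B\subseteq F$ whenever $v\in F$. The decoding bounds are

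$$\sum_{v\in E}(R_v+R'_v)\ \le\ I(Y_z;U_E|U_F)+\sum_{v\in E}I(U_v;U_{A_v(F)\cap V^z}|U_{\pi(v)})\tag{8}$$

for the same $z,F,E$ as in (6).

**Remark (Misprints).** In [1, Sec. VIII-C], the last sum of each bound is printed over nodes of $F$ rather than of its complement. Read literally, the case $F=\emptyset$ of the encoding bound forces $P=\mu$, and only the theorem for superposition coding remains. That is the case of Theorem 2 without binning edges. We sum over the complement, in agreement with the encoding bound of [1, Sec. VIII-B] and the entropy differences in the appendix of [1]. The restriction to $V^z$ also follows that appendix, and closure refers to superposition edges, as in [1, Secs. VIII-A, VIII-B].

**Assumption 1 (Local binning).** Any two nodes of $V^B$ joined by an edge of either kind have the same set of transmitters.

**Theorem 2 (Superposition coding, binning and joint binning).** *Under Assumption 1, every rate vector that satisfies (7) and (8) for some encoding distribution and some binning rates is achievable. If all binning indices may be chosen jointly from all the messages, as in [1, Sec. VII-C], this holds for every CGRAS.*

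*Proof.* By the chain rule, (7) implies (5) and (8) implies (6); see Appendix B. A joint choice of all the indices is the case in which every $\mathbf i_v$ is the full set of transmitters, and Assumption 1 then holds trivially. ∎

Neither the transitive binning restriction nor the connected subset restriction of [1] is required. Assumption 1 holds for every broadcast channel and every scheme without binning. It also holds whenever all binned nodes lie in one class.

### C. Necessity of local binning

**Theorem 3 (Failure without local binning).** *Let $D^z=V^z$ for all $z$. For every CGRAS that violates Assumption 1, there are a channel and an encoding distribution for which (7) and (8) admit a rate vector that is not achievable.*

*Proof.* The bounds (7) let the binning rate of one node pay for adapting it to a message that some of its transmitters do not know. Appendix C turns this into a counterexample. ∎

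#### An example with three nodes

Take nodes $a,s,v$ whose pairs $(\mathbf i,\mathbf j)$ are $(\{1,2\},\{1\})$, $(\{1,2\},\{2\})$ and $(\{1\},\{1\})$, respectively. The binning edges are $a\to s$, $s\to v$ and $a\to v$, so the restrictions of [1] hold. Let $Y_1=Y_2=X_2$, let $U_a$ be constant, and let $U_s=U_v=X_2$ be a fair bit.

Then (7) asks only that $R'_s+R'_v\ge1$. The choice $R'_s=R_v=1$, with all other rates zero, satisfies (7) and (8). But $W_v$ is known only to transmitter 1, whose input has no effect on the outputs. The last sum in (8) vanishes here, so the example also contradicts the theorem of [1, Sec. VIII-B] as printed. In contrast, (5) requires $R'_v\ge1$, and (6) then gives $R_v=0$.

## VII. Conclusions and Future Work

The encoding and decoding bounds of a CGRAS both come from the mean of one likelihood ratio. This proves the theorem of [1] for every graph on which it is true, and Theorem 1 supplies a valid region for the others. The intermediate bound (13) below holds at every block-length, so it could also serve as a starting point for second-order results.

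## Appendix A. Proof of Theorem 1

Fix $Q^N$ and an index tuple $l^0=(w,b)$. Consider sequences $u=u_V$ and outputs $y$ with $P(u,y)>0$. Let $\mathbb E_u$ denote expectation over the codebook given $U^N_V(l^0)=u$.

For an index tuple $l$ on a closed set $A$, let $F(l)$ be the set of $v\in A$ such that $l$ and $l^0$ agree on $\pi(v)\cup\{v\}$. This set is closed, by transitivity.

**Lemma 1 (Mean score).** $\mathbb E_u\,\lambda(U^N_A(l))=\lambda(u_{F(l)})$ *and* $\mathbb E_u\,\lambda(U^N_A(l)|y_z)=\lambda(u_{F(l)}|y_z)$.

*Proof.* Write $F=F(l)$. On $F$, the tuple $l$ selects the codewords $u_F$. On $A\setminus F$, it selects codebook entries different from those of $l^0$, each drawn independently given the entries below it. Hence $U_A^N(l)$ takes a value $u'$ extending $u_F$ with probability $\mu(u')/\mu(u_F)$. The mean score is

$$\sum_{u'}\frac{\mu(u')}{\mu(u_F)}\,\lambda(u')=\sum_{u'}\frac{P(u')}{\mu(u_F)}=\lambda(u_F).$$

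The same calculation applies to $P(\cdot|y_z)$. ∎

**Encoding analysis.** Suppose that the messages are $w$. For each class, define

$$Z_{\mathbf i}=\frac{1}{J_C\,\lambda(u_K)}\sum_l\lambda(U^N_{K\cup C}(l)),$$

where $l$ ranges over the $J_C$ tuples that agree with $l^0$ except possibly in the binning indices of $C$. Given that $b_K$ has been selected, the class selects $b_C$ with probability

$$\frac{\lambda(u_{K\cup C})}{\lambda(u_K)}\cdot\frac1{J_CZ_{\mathbf i}}=\frac{P(u_C|u_K)}{\prod_{v\in C}P(u_v|u_{\pi(v)})}\cdot\frac1{J_CZ_{\mathbf i}}.$$

By (2) and (3), the classes together select $b$ with probability

$$\frac{P(u)}{\mu(u)}\cdot\frac{1}{J_V\prod_{\mathbf i}Z_{\mathbf i}}.\tag{9}$$

Each $l$ in the sum has $F(l)=K\cup G$ for some $G\subseteq C$, and at most $J_{C\setminus G}$ tuples have a given $G$. The set $G=\emptyset$ contributes at most $1$ to the mean, so Lemma 1 gives

$$\mathbb E_uZ_{\mathbf i}\le1+\Delta_{\mathbf i},\qquad \Delta_{\mathbf i}=\sum_{G\text{ as in (5)}}\frac1{J_G}\,\frac{\lambda(u_{K\cup G})}{\lambda(u_K)}.\tag{10}$$

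**Decoding analysis.** Call a tuple $l$ on $V^z$ *wrong* if one of its messages on $D^z$ differs from $w$. Define

$$Z_z=1+\sum_{l\text{ wrong}}\frac{\lambda(U^N_{V^z}(l)|y_z)}{\lambda(u_{V^z}|y_z)}.$$

Since $l^0$ is not wrong, receiver $z$ succeeds with probability at least $1/Z_z$. A wrong tuple has $D^z\not\subseteq F(l)$. At most $M_EJ_E$ tuples have $F(l)=F$, where $E=V^z\setminus F$. Lemma 1 gives

$$\mathbb E_uZ_z\le1+\Delta_z,\qquad \Delta_z=\sum_{F\text{ as in (6)}}M_EJ_E\,\frac{\lambda(u_F|y_z)}{\lambda(u_{V^z}|y_z)}.\tag{11}$$

**Probability of success.** Let $t$ run over all classes and all receivers. The tuple $U^N_V(l^0)$ equals $u$ with probability $\mu(u)$, which cancels the same factor in (9). If $b$ is selected, the channel output has law $P(y|u)$, whatever the rest of the codebook. Therefore

$$
\begin{aligned}
\Pr[b\text{ is selected and all receivers succeed}\mid w]
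&\ge\frac1{J_V}\sum_{u,y}P(u,y)\,\mathbb E_u\prod_t\frac1{Z_t}\\
&\ge\frac1{J_V}\sum_{u,y}P(u,y)\prod_t\frac1{1+\Delta_t}.
\end{aligned}\tag{12}
$$

The second step uses (10), (11) and Jensen's inequality. The latter applies because every $Z_t$ is positive and $\prod_t x_t^{-1}=\exp(-\sum_t\ln x_t)$ is convex.

The last expression does not depend on $l^0$. Sum over the $J_V$ values of $b$, and average over $w$ and $Q^N$, to obtain

$$\Pr[\text{all receivers succeed}]\ \ge\ \mathbb E_P\prod_t\frac1{1+\Delta_t}.\tag{13}$$

Under $P$ the symbols are i.i.d. By the weak law of large numbers, the following limits hold in probability:

$$\frac1N\log_2\frac{\lambda(u_{K\cup G})}{\lambda(u_K)}\to\eta(G)-H(U_G|U_K),$$

$$\frac1N\log_2\frac{\lambda(u_{V^z}|y_z)}{\lambda(u_F|y_z)}\to\eta(E)-H(U_E|U_F,Y_z).$$

If (5) and (6) are strict, every $\Delta_t$ tends to zero in probability, so the right side of (13) tends to one. Some fixed choice of $Q^N$, codebook and seeds does at least as well as the average, and this is a deterministic code.

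If all $R_v$ are positive, replacing $(R_v,R'_v)$ by $(R_v-2\epsilon,R'_v+\epsilon)$ makes every bound strict. Letting $\epsilon\to0$ proves the theorem in this case.

**Boundary points with a zero rate.** Here we use the standard device of adding a weak link and removing it with an outer code; compare [15].

For each $v$, let one transmitter in $\mathbf i_v$ send an extra bit $T_v$. Let all receivers observe $\tilde T$, which equals $T_V$ with probability $\epsilon$ and is erased otherwise, independently of the original channel. Replace $U_v$ by $(U_v,T_v)$, where the $T_v$ are independent fair bits. The right side of (5) is unchanged and that of (6) grows by $\epsilon|E|$. The rates $(R_v,R'_v+\epsilon/2)$ now satisfy all bounds strictly, so the enlarged network has codes of rate $R_V$ with vanishing error probability.

Under any code, $H(\tilde T^N)\le N\delta$, where $\delta=H_2(\epsilon)+\epsilon|V|$ and $H_2$ is the binary entropy. For large $N$ and $v\in D^z$, Fano's inequality gives

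$$I(W_v;Y_z^N)\ge I(W_v;Y_z^N,\tilde T^N)-N\delta\ge N(R_v-2\delta).$$

Fix such a code and delete the extra link. This leaves the law of the messages and the original outputs unchanged. Use the code repeatedly, with an independent outer random code for each $v$ whose letters are i.i.d. uniform values of $W_v$. Averaged over the other outer codes, $W_v\to Y^N_z$ is a discrete memoryless channel.

On such a channel, an i.i.d. random code of rate below the mutual information has vanishing expected error probability [2]. A union bound over $(v,z)$ shows that the rates $\max(R_v-2\delta,0)$ are achievable. Let $\epsilon\to0$. ∎

## Appendix B. Proof of Theorem 2

Let $E$ and $F$ be disjoint with $E\cup F$ closed, and let $\Gamma_v\subseteq F\cup(\beta(v)\cap E)$ for each $v\in E$. Expand $H(U_E|U_F)$ by the chain rule, listing parents before children, and drop conditioning. This gives $H(U_E|U_F)\le\sum_{v\in E}H(U_v|U_{\pi(v)},U_{\Gamma_v})$, that is,

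$$\sum_{v\in E}I(U_v;U_{\Gamma_v}|U_{\pi(v)})\le\eta(E)-H(U_E|U_F).\tag{14}$$

**Decoding bounds.** Take $\Gamma_v=A_v(F)\cap V^z$ in (14) and add $I(Y_z;U_E|U_F)$ to both sides. The right side of (8) is then at most that of (6).

**Encoding bounds.** Let $C,K,G$ be as in (5), and put $F=G\cap V^B$. By Assumption 1, a binned node below a node of $F$ lies in $C$. It then lies in $G$, because $K\cup G$ is closed. So (7) applies to $F$.

Again by Assumption 1, a binned node $v\notin C$ has no neighbor in $F$. Thus $A_v(F)=\beta(v)$, and the two terms of $v$ in (7) cancel. By (2), what remains of the first sum equals $\eta(C)-H(U_C|U_K)$.

Bound what remains of the second sum by (14), applied to the sets $C\setminus G$ and $K\cup G$, with $\Gamma_v=A_v(F)$ for binned $v$ and $\Gamma_v=\emptyset$ otherwise. We obtain

$$
\begin{aligned}
\sum_{v\in G}R'_v&\ge\eta(C)-H(U_C|U_K)-\eta(C\setminus G)+H(U_{C\setminus G}|U_{K\cup G})\\
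&=\eta(G)-H(U_G|U_K),
\end{aligned}
$$

which is (5). Theorem 1 now applies. ∎

## Appendix C. Proof of Theorem 3

There is an edge $s\to v$ between binned nodes, and a transmitter $k\in\mathbf i_s\setminus\mathbf i_v$. Let $T,T'$ be independent fair bits. All receivers observe the same noiseless output $Y$. Variables not mentioned are constant, and rates not mentioned are zero.

*Case 1: the edge is a binning edge.* Take $U_s=U_v=T$, $Y=X_k=T$ and $R'_s=R_v=1$. Under any code the output is independent of $W_v$, so this vector is not achievable.

*Case 2: the edge is a superposition edge.* The node $v$ is binned against some $a\ne s$. Take $U_s=T'$, $U_a=U_v=T$ and $R'_s=R_a=R_v=1$.

- If $k\in\mathbf i_a$, let $Y=X_k=(T,T')$. Again the output is independent of $W_v$ under any code.
- If $k\notin\mathbf i_a$, choose $k'\in\mathbf i_a$ and let $Y=(X_{k'},X_k)=(T,T')$, with binary inputs. Under any code, $X_k^N$ is independent of $(W_a,W_v)$. Hence $I(W_a,W_v;Y^N)\le N$, and Fano's inequality forces $R_a+R_v\le1$.

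In both cases the two copies of $T$ are joined by a binning edge, so the distribution has the form (1). It remains to check the bounds.

The first sum in (7) equals $1$, contributed by the copy of $T$ that comes later in the orientation. So (7) holds if $s\in F$. If $s\notin F$, then a binned copy of $T$ lies outside $F$, namely $s$ in Case 1 and $v$ in Case 2. If the other copy is in $F$, this node contributes $1$ to the second sum. Otherwise the later copy does. Thus (7) holds for every admissible $F$.

The left side of (8) is the number of non-constant nodes in $E$. Since $Y$ determines all the variables, the first term on the right is $H(U_E|U_F)$. It counts each such node, except a copy of $T$ whose other copy is in $F$ or comes earlier in $E$. That exception contributes $1$ to the last sum, so (8) holds. ∎
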